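\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ndp}{n_{\mathrm{dp}}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\TV}{\mathrm{TV}}

\title{\bf A Short Proof of Large-Sample Equivalence for Privatized Data with Unknown Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under \emph{unbounded differential privacy} (DP), an analyst sees only a noisy version of the sample size. \citet{abj} proved that if this noise grows slowly enough, then the distributions obtained with the noisy and the true sample size merge. Their theorem covers both plugging in the noisy size and conditioning on it, both sampling and joint distributions, and both KS and total variation distance. We give a short, self-contained proof of the whole theorem. Plugging in and conditioning turn out to concern the same statistic, whose distance from the limit law is controlled by one triangle inequality. Averaging that inequality over the noise completes the proof.
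\end{abstract}

\section{Introduction}

Differential privacy \citep{dwork} limits how much the output of a randomized mechanism can change between neighboring datasets. In \emph{bounded DP}, neighbors have equal size, so the sample size $n$ can be published. In \emph{unbounded DP}, neighbors differ by the presence of one record \citep{kifer}. The analyst then receives a private summary $s$ together with a noisy count $\ndp$.

Inference from privatized data has mostly been studied with $n$ known: see \citet{wang} for approximate sampling distributions, \citet{ju} for posterior sampling, and \citet{acm} for large-sample Bayesian approximations. \citet{abj} took up the case of unknown $n$. Their main result, Theorem 3.1, says when $\ndp$ can replace $n$ in large samples.

Their proof, the only one we know of, first treats deterministic perturbations of $n$ (their Lemma A.9). That step uses a Slutsky argument and a multivariate P\'olya theorem (their Lemma A.7), and for total variation it imports a theorem of \citet{ps}. Random perturbations are then handled by two separate truncation arguments, one for each part of the theorem. Each needs the deterministic estimate to hold uniformly over a window of sample sizes. We simplify this as follows:
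\begin{itemize}
\setlength\itemsep{0em}
\item We view both parts as statements about one statistic, so a single argument proves them together, in both distances.
\item We separate the sampling error from the error caused by using the wrong size. The resulting bound can be averaged directly, so no truncation or uniformity argument is needed, and neither is Slutsky's theorem or the theorem of \citet{ps}.
\item We prove the two facts needed about the limit law in a few lines each. No lemma of \citet{abj} is assumed.
\end{itemize}

The tools are classical. Writing a randomly indexed statistic as a random rescaling and shift of a standardized one is the basis of the transfer theorems of \citet{korolev} and \citet{kz}. The latter is closest to our argument: it averages an error over the random index, using characteristic functions, and concludes convergence in distribution. Conditioning on the index and using scale invariance of the distance is also standard for random sums \citep[e.g.,][]{dobler}. Lemma \ref{lem:limit} is known, and we prove it by the usual grid argument for P\'olya's theorem \citep{polya,rao} and the usual argument for continuity of translation in $L^1$. Our contribution is the shorter route from these tools to the theorem.

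\medskip
\noindent{\bf Organization: } Section \ref{s:prelim} fixes the notation and the model. Section \ref{s:result} states the theorem, and Section \ref{s:discussion} discusses the argument. The complete proof is in Appendix \ref{s:proofs}.

\section{Preliminaries and problem setup}\label{s:prelim}

\subsection{Distances}

For distributions $P,Q$ on a Euclidean space, $\KS(P,Q)$ is the supremum of $|P(B)-Q(B)|$ over rectangles $B$, meaning products of arbitrary intervals. The supremum over all Borel sets is $\TV(P,Q)$. We write $D$ for either distance and apply it to random vectors through their laws. Both are metrics bounded by $1$, with the following two properties.

\medskip
\noindent{\bf Invariance.} For $\alpha>0$ and $\beta\in\RR^d$, the map $x\mapsto\alpha x+\beta$ permutes the rectangles and permutes the Borel sets. Hence
\begin{equation}\label{eq:inv}
D(\alpha U+\beta,\alpha V+\beta)=D(U,V).
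\end{equation}

\noindent{\bf Mixing.} Let $\pi$ be a probability distribution, and let $P_u,Q_u$ be conditional distributions of $x$ given $u$. Sections of rectangles are rectangles, and sections of Borel sets are Borel. Integrating over sections gives
\begin{equation}\label{eq:mix}
D\big(\pi(du)P_u(dx),\ \pi(du)Q_u(dx)\big)\le\int D(P_u,Q_u)\,\pi(du).
\end{equation}
In particular, the same bound holds for the two marginal laws of $x$. The integrand is measurable because the supremum can be restricted to a countable class: half-open rectangles with rational corners for $\KS$, and their finite unions for $\TV$.

\subsection{Problem setup}

We use the model of \citet{abj}. A parameter $\theta\in\Theta\subset\RR^p$ generates a confidential dataset of size $n\ge1$, and the released values are $s\in\RR^d$ and $\ndp\in\RR$. With the dataset integrated out, the model is
\begin{equation}\label{eq:model}
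p(\theta,s,n,\ndp)=p(\theta)\,p(s\mid\theta,n)\,p(n)\,p(\ndp\mid n).
\end{equation}
Thus $(n,\ndp)$ is independent of $\theta$, and $s$ is independent of $\ndp$ given $(\theta,n)$. The prior $p(n)$ may be improper, as long as $p(n\mid\ndp=n_0)$ is proper whenever we condition on $\ndp=n_0$. Frequentist statements hold $\theta$ fixed and do not involve $p(\theta)$.

\medskip
\noindent{\bf Problem of Interest: } For large $n_0$, we ask whether $\ndp$ can be plugged in for $n$ when $n=n_0$, and whether conditioning on $\ndp=n_0$ is close to conditioning on $n=n_0$.

\section{Convergence as the sample size increases}\label{s:result}

Fix $a\in\RR$, $b\in(0,1]$ and a measurable $g:\Theta\to\RR^d$. The summary, standardized as if the sample size were $m>0$, is
\[
h_m(s)=m^b\big(m^{-a}s-g(\theta)\big).
\]
A noisy count need not be positive, so we let $h_m$ be defined in any measurable way for $m\le0$. The assumptions are those of \citet{abj}.

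\begin{itemize}
\setlength\itemsep{0em}
\item A1: For each $\theta$, the law of $h_k(s)$ given $(\theta,n=k)$ converges weakly, as $k\to\infty$, to that of a continuous, mean-zero random vector $X$, which may depend on $\theta$.
\item A1$'$: The convergence in A1 holds in total variation.
\item A2: Let $r_{n_0}=o(n_0)$ if $a=0$, and $r_{n_0}=o(n_0^{1-b})$ if $a\ne0$.

(a) The count $\ndp$ is an integer, and $\ndp-n_0=O_p(r_{n_0})$ given $n=n_0$.

(b) Given $\ndp=n_0$, for positive integers $n_0$, we have $n-n_0=O_p(r_{n_0})$.
\end{itemize}

In A1, ``continuous'' need only mean that $X$ has a continuous cdf, or equivalently that no coordinate of $X$ has an atom. In A1$'$ it means that $X$ has a Lebesgue density. These are the meanings used in the original proof (Lemmas A.7 and A.3 there), and Example \ref{ex:density} shows that the second cannot be weakened to the first.

\begin{thm}[\citealp{abj}, Theorem 3.1]\label{thm:main}
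Assume A1 and let $D=\KS$, or assume A1$'$ and let $D=\TV$. The following limits hold as $n_0\to\infty$.
\begin{enumerate}
\item Under A2(a), for each $\theta$,
\[
D\big(p(h_n(s)\mid\theta,n=n_0),\ p(h_{\ndp}(s)\mid\theta,n=n_0)\big)\to0.
\]
For a proper prior $p(\theta)$, also $D\big(p(\theta,h_n(s)\mid n=n_0),\,p(\theta,h_{\ndp}(s)\mid n=n_0)\big)\to0$.
\item Under A2(b), for each $\theta$,
\[
D\big(p(s\mid\theta,n=n_0),\ p(s\mid\theta,\ndp=n_0)\big)\to0.
\]
For a proper prior $p(\theta)$, also $D\big(p(\theta,s\mid n=n_0),\,p(\theta,s\mid\ndp=n_0)\big)\to0$.
\end{enumerate}
\end{thm}

Both parts say that the plug-in statistic $h_{\ndp}(s)$ is close in law to $X$. Part 1 says so given $n=n_0$, and part 2 says so given $\ndp=n_0$. The proof only needs $n$ and $\ndp$ to be large and close to each other, so it does not matter which one is held fixed.

\begin{remark}
The proof does not use that $X$ has mean zero or that $\ndp$ is an integer. Part 1 therefore also covers continuous Laplace or Gaussian noise on the count.
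\end{remark}

\begin{example}[Total variation needs a density]\label{ex:density}
This example is not used in the proof. Let $X\in\RR^2$ be uniform on the unit circle $C$ with probability $\delta\in(0,1)$, and otherwise have independent $\mathrm{Laplace}(0,1/\epsilon)$ coordinates. Then $X$ has mean zero and a continuous cdf. Release $s=\sqrt n\,e_1+X$, where $e_1=(1,0)$; this is $(\epsilon,\delta)$-DP because $\sqrt n$ has sensitivity at most $1$. Also release $\ndp=n+L$, with independent discrete Laplace noise $L$.

With $a=b=1/2$ and $g=e_1$, we have $h_n(s)=X$ exactly, and A2(a) holds. However, $P(X\in C)=\delta$, while every nonzero translate of $X$ lies in $C$ with probability zero. Since $h_{\ndp}(s)=X+(\sqrt n-\sqrt{\ndp})e_1$ when $\ndp>0$, the total variation distance in part 1 has limit inferior at least $\delta P(L\ne0)>0$.
\end{example}

\section{Discussion}\label{s:discussion}

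The proof rests on inequality \eqref{eq:key}. Its first term is the error of the limit approximation when the sample size is known. Its second term is the effect of a small rescaling and shift on the fixed law of $X$, and it does not involve the finite-sample distribution of $s$. This separation is what makes a uniformity argument unnecessary. Neither term can be dropped: the inequality is an equality when the correct size is used, and also when the limit law is exact.

The same formula explains the two rates in A2. The rescaling is negligible as soon as $n/\ndp\to1$. The shift vanishes when $a=0$, and otherwise it is of order $n^{b-1}|n-\ndp|$. We have not addressed the other results of \citet{abj}, on approximate posteriors, varying privacy budgets and computation.

\begin{thebibliography}{99}
\setlength\itemsep{0em}

\bibitem[Awan et~al.(2024)]{abj}
Awan, J., Barrientos, A.~F., and Ju, N. (2024). Statistical inference for privatized data with unknown sample size. arXiv:2406.06231.

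\bibitem[Awan et~al.(2026)]{acm}
Awan, J., Chen, X., and Molinari, R. (2026). Large-sample Bayesian approximations for privatized data. arXiv:2604.24817.

\bibitem[Billingsley(1999)]{billingsley}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}. Wiley, second edition.

\bibitem[D\"obler(2012)]{dobler}
D\"obler, C. (2012). On rates of convergence and Berry--Esseen bounds for random sums of centered random variables with finite third moments. arXiv:1212.5401.

\bibitem[Dwork et~al.(2006)]{dwork}
Dwork, C., McSherry, F., Nissim, K., and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. In \emph{Theory of Cryptography Conference}, 265--284.

\bibitem[Ju et~al.(2022)]{ju}
Ju, N., Awan, J., Gong, R., and Rao, V. (2022). Data augmentation MCMC for Bayesian inference from privatized data. In \emph{Advances in Neural Information Processing Systems 35}.

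\bibitem[Kifer and Machanavajjhala(2011)]{kifer}
Kifer, D. and Machanavajjhala, A. (2011). No free lunch in data privacy. In \emph{Proceedings of ACM SIGMOD}, 193--204.

\bibitem[Korolev(1994)]{korolev}
Korolev, V.~Yu. (1994). Convergence of random sequences with the independent random indices. I. \emph{Theory of Probability and Its Applications}, 39(2):282--297.

\bibitem[Korolev and Zeifman(2014)]{kz}
Korolev, V.~Yu. and Zeifman, A.~I. (2014). On convergence of the distributions of statistics with random sample sizes to normal variance-mean mixtures. arXiv:1410.1518.

\bibitem[Parthasarathy and Steerneman(1985)]{ps}
Parthasarathy, K.~R. and Steerneman, T. (1985). A tool in establishing total variation convergence. \emph{Proceedings of the American Mathematical Society}, 95(4):626--630. Corrigendum, 99:600, 1987.

\bibitem[P\'olya(1920)]{polya}
P\'olya, G. (1920). \"Uber den zentralen Grenzwertsatz der Wahrscheinlichkeitsrechnung und das Momentenproblem. \emph{Mathematische Zeitschrift}, 8:171--181.

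\bibitem[Ranga Rao(1962)]{rao}
Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics}, 33(2):659--680.

\bibitem[Scheff\'e(1947)]{scheffe}
Scheff\'e, H. (1947). A useful convergence theorem for probability distributions. \emph{Annals of Mathematical Statistics}, 18(3):434--438.

\bibitem[Wang et~al.(2018)]{wang}
Wang, Y., Kifer, D., Lee, J., and Karwa, V. (2018). Statistical approximating distributions under differential privacy. \emph{Journal of Privacy and Confidentiality}, 8(1).

\end{thebibliography}

\appendix
\section{Proofs}\label{s:proofs}

Besides bounded convergence, we use three textbook facts. If $V_k\overset d\to X$ and $P(X\in\partial C)=0$, then $P(V_k\in C)\to P(X\in C)$ \citep[Theorem 2.1]{billingsley}. Probability densities that converge pointwise to a probability density converge in total variation \citep{scheffe}. Continuous functions with compact support are dense in $L^1(\RR^d)$.

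\subsection{Two facts about the limit law}

\begin{lem}\label{lem:limit}
Let $X\in\RR^d$ have a continuous cdf.
\begin{enumerate}
\item[(i)] If $V_k\overset d\to X$, then $\KS(V_k,X)\to0$.
\item[(ii)] As $(\alpha,\beta)\to(1,0)$, we have $\KS(\alpha X+\beta,X)\to0$. If $X$ has a density, then also $\TV(\alpha X+\beta,X)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cut the $j$th axis into $N$ intervals, each of $X_j$-probability $1/N$. The resulting $N^d$ cells $C$ have $X$-null boundaries, so $e_k=\sum_C|P(V_k\in C)-P(X\in C)|\to0$. A rectangle $R$ lies between the union of the cells it contains and the union of the cells it meets. On each axis, at most two intervals meet the corresponding side of $R$ without lying inside it, so these two unions differ in $X$-probability by at most $2d/N$. Hence $\KS(V_k,X)\le e_k+2d/N$. Let $k\to\infty$ and then $N\to\infty$.

(ii) Since $\alpha X+\beta\to X$ pointwise, the first claim follows from (i). For the second, given $\eta>0$, choose $Y$ with a continuous density $\phi$ and $\TV(X,Y)\le\eta$. (Approximate the density of $X$ in $L^1$ by a continuous function, take the positive part, and normalize.) By \eqref{eq:inv},
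\[
\TV(\alpha X+\beta,X)\le2\eta+\TV(\alpha Y+\beta,Y).
\]
The last term tends to $0$ by Scheff\'e's theorem, because $\alpha^{-d}\phi((x-\beta)/\alpha)\to\phi(x)$ for every $x$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta$. Let $S_k\sim p(s\mid\theta,n=k)$ and $Z_k=h_k(S_k)$. Then $D(Z_k,X)\to0$, by A1 and Lemma \ref{lem:limit}(i) for $\KS$, and by A1$'$ for $\TV$. For $m>0$, substituting $S_k=k^a(g(\theta)+k^{-b}Z_k)$ gives
\[
h_m(S_k)=\alpha Z_k+\beta,\qquad \alpha=(k/m)^{a-b},\qquad \beta=m^b\big((k/m)^a-1\big)g(\theta).
\]
The triangle inequality through $\alpha X+\beta$, together with \eqref{eq:inv}, yields
\begin{equation}\label{eq:key}
\Delta(k,m):=D\big(h_m(S_k),X\big)\le D(Z_k,X)+D(\alpha X+\beta,X).
\end{equation}

Now condition on $n=n_0$ for part 1, or on $\ndp=n_0$ for part 2. One of $n,\ndp$ equals $n_0$, and by A2 the other is $n_0+O_p(r_{n_0})$. Evaluate \eqref{eq:key} at $(k,m)=(n,\ndp)$. Since $r_{n_0}=o(n_0)$, we have $P(\ndp>0)\to1$, and $n\to\infty$ and $\alpha\to1$ in probability. If $a=0$, then $\beta=0$. If $a\ne0$, then
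\[
\beta=O_p(n_0^b)\,O_p(r_{n_0}/n_0)=o_p(1).
\]
By \eqref{eq:key} and Lemma \ref{lem:limit}(ii), $\Delta(n,\ndp)\to0$ in probability.

Let $W$ be the statistic $h_{\ndp}(s)$ under this conditioning. By \eqref{eq:model}, its law given $(n,\ndp)=(k,m)$ is that of $h_m(S_k)$. So \eqref{eq:mix} and bounded convergence give
\[
D(Z_{n_0},W)\le D(Z_{n_0},X)+D(W,X)\le D(Z_{n_0},X)+\EE\,\Delta(n,\ndp)\to0.
\]
In part 1, this is the claim for fixed $\theta$. In part 2, $Z_{n_0}$ and $W$ have the laws of $h_{n_0}(s)$ given $n=n_0$ and given $\ndp=n_0$, respectively, and \eqref{eq:inv} removes the common map $h_{n_0}$.

Finally, suppose that $p(\theta)$ is proper. By \eqref{eq:model}, $\theta$ has law $p(\theta)$ under either conditioning. By \eqref{eq:mix}, each joint distance is at most the prior mean of the corresponding distance for fixed $\theta$, and this mean tends to $0$ by bounded convergence.
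\end{proof}

\end{document}
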